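\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,eucal}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newenvironment{proo}[1][Proof]{{\flushleft\bf #1 :}}{\hfill$\square$\vspace{4mm}}
\def\itemn#1{\item[\hspace{0.6mm} {\rm (#1)}]}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Id}{id}
\def\clE{{\cal E}} \def\clL{{\cal L}} \def\clM{{\cal M}} \def\clN{{\cal N}}
\def\clO{{\cal O}} \def\clP{{\cal P}} \def\clQ{{\cal Q}}
\def\PP{\mathbb{P}} \def\frm{\mathfrak{m}}

\begin{document}

\begin{center}
{\bf\Large A note on explicit atlases for fixed point and quotient stacks}
\par\vspace{5mm}\par
Claude. Autonomous unpublished manuscript
\end{center}

\par\vspace{4mm}\par
{\footnotesize\noindent{\bf Abstract}: we reprove Romagny's theorems on the
algebraicity of fixed point stacks and quotient stacks by writing down atlases.
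No use is made of Hilbert spaces, of Artin's approximation and representability
theorems, or of Grothendieck's existence theorem.\par}

\section{Introduction}

Whoever lets a group scheme $G$ act on an algebraic stack $\clM$ soon wants to
know whether the fixed points $\clM^G$ and the quotient $\clM/G$ are algebraic.
Romagny showed that they are, the former for $G$ proper and flat, the latter for
$G$ separated and flat (\cite{Ro1}, theorems 4.2 and 4.10). His proofs are short
because they call on two theorems of Artin.

The deeper of the two is needed for fixed points. One has to represent the functor
of sections of a separated algebraic space over $G$. Neither this space nor $G$
need be quasi-projective, so one appeals to the Hilbert space of \cite{Ar1},
cor.~6.2. Behind it stand formal deformation theory, the existence theorem for
algebraic spaces, approximation, algebraization and openness of versality. The
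sequel \cite{Ro2} also treats proper groups through Hilbert functors, and the
general theorems on mapping stacks (\cite{Ao}, \cite{Ol}, \cite{HLP}) rest on
Artin's criteria. Direct constructions are known in the projective case
\cite{FGA} and when the source is finite \cite{Ry}.

Our purpose is to show that this machinery can be replaced by Chow's lemma and
Serre vanishing. We pull the graph of a section back to a quasi-projective cover,
and use its equations of degree $n$ as parameters. The pull-back is not flat, so
there is no map to a Grassmannian. But the equations of the \emph{derived}
pull-back form a finitely generated module which commutes with base change. They
therefore lift along nilpotent thickenings, and this is all that a smooth atlas
requires.

Section 2 lists the standard facts we use and proves a form of Chow's lemma.
Section 3 contains the construction, which to my knowledge is new. Its general
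plan goes back to Grothendieck \cite{FGA}, and the use of complexes in place of
vector spaces of sections is in the spirit of To\"en and Vaqui\'e \cite{TV}.
Section 4 gives the two theorems in their original generality. For quotients I
claim only a shortened form of Artin's argument, included so that neither of his
theorems has to be quoted.

\par\vspace{2mm}\par
\noindent\emph{Notations}. We work over a scheme $S$, and subscripts denote base
change. Sheaves and stacks are for the fppf topology, and ``representable'' means
representable by algebraic spaces. Algebraic stacks are those of \cite{LMB},
def.~4.1, so their diagonals are representable, separated and quasi-compact.
As in \cite{Ro1}, actions are strict, and a $G$-morphism is a morphism $f$ together
with natural isomorphisms $\sigma_g^x:g.f(x)\to f(g.x)$ such that
$\sigma_g^{h.x}\circ g.\sigma_h^x=\sigma_{gh}^x$. The stack $\clM^G$ (resp.\
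$\clM/G$) is universal for $G$-morphisms from (resp.\ to) stacks with trivial action.

\section{Preliminaries}

Besides descent, passage to the limit and Serre's theorems, we use the following
facts. None of them depends on the theorems of Artin mentioned above.

\begin{trivlist}
\itemn{F1} Let $X$ be a proper flat scheme of finite presentation over a ring $A$.
If $\clL$ is a pseudo-coherent complex on $X$, then $R\Gamma(X,\clL)$ is represented
by a bounded above complex of finite free $A$-modules, and commutes with derived
base change (\cite{SP}, Tag 0CSD).

\itemn{F2} Let $X\to T$ be a proper flat morphism of schemes of finite
presentation, and $Z\subset X$ a finitely presented closed subscheme. The condition
$Z_{T'}=X_{T'}$ on $T'\to T$ is represented by a finitely presented closed subscheme
of $T$ (\cite{SP}, Tag 07AI). Hence so is the condition that two given sections of a
separated, finitely presented algebraic space over $X$ agree.

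\itemn{F3} A separated quasi-finite algebraic space of finite type over a noetherian
scheme $P$ is open in a finite $P$-scheme (Zariski's main theorem: \cite{LMB}, A.2
and \cite{EGA}, IV, 8.12.6).

\itemn{F4} A sheaf whose diagonal is a closed immersion, and which receives a smooth
surjection from a scheme, is a separated algebraic space (\cite{LMB}, 8.1.1).

\itemn{F5} Weil restriction along a \emph{finite} locally free morphism preserves
algebraic spaces, \'etale morphisms, and morphisms locally of finite presentation
(\cite{Ry}, section 3). This is needed only for quotients.
\end{trivlist}

The next lemma is a consequence of the work of Raynaud and Gruson (\cite{RG}, I,
5.7). We prove it without flattening, by the compactness argument familiar from
Riemann--Zariski spaces (see \cite{FK}, \cite{TT}).

\begin{lemm}\label{chow}
Let $Y$ be a separated algebraic space of finite type over a noetherian ring $R$,
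and $V\to Y$ an \'etale surjection with $V$ affine. There is a factorization
$V\stackrel{j}{\to}Y'\stackrel{p}{\to}Y$ with $p$ proper and $Y'$ a quasi-projective
$R$-scheme.
\end{lemm}

\begin{proo}
Embed $V$ as a closed subscheme of an affine space, and let $P_0$ be its projective
closure, with Cartier divisor at infinity $D$. Call \emph{model} a projective
morphism $P\to P_0$ which is an isomorphism over $V$ and pulls $D$ back to a
Cartier divisor. Models form a cofiltered system. The schematic closure $Y_P$ of
$V$ in $P\times Y$ is proper over $Y$. If it is quasi-finite over $P$ for some
model, we take $Y'=Y_P$, by (F3).

Suppose this never happens. Put $V_P=Y_P\times_YV$, a closed subscheme of
$P\times V$. The points of $P$ over which $V_P$ has infinite fibre form a nonempty
constructible set, and these sets map to one another. By compactness of the
constructible topology they contain a compatible family of points $(x_P)$. Set
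$$
O=\varinjlim\clO_{P,x_P},\qquad
B=\varinjlim\Gamma(V_P\times_P\Spec\clO_{P,x_P},\clO),
$$
and let $t\in O$ be an equation of $D$. Then $t$ is a nonzerodivisor in $O$ and in
$B$. Moreover $B[1/t]$ is \'etale over $O[1/t]$, being a base change of
$V\times_YV\to V$. A finitely generated ideal of $O$ containing a power of $t$
comes from an ideal on a model whose blow-up is again a model, so it is principal.
As $O$ is local, every finite subset $\Sigma\ni1$ of $O[1/t]$ therefore has an
element $c$ with $\Sigma\subset cO$.

Fix a maximal ideal $\frm$ of $O[1/t]$, and let $b\in\Gamma(V,\clO)$ be a function
on the second factor of $P\times V$. Since $B[1/t]/\frm B[1/t]$ is finite over
$O[1/t]/\frm$, there is a relation
$$
f(b)=\textstyle\sum m_\alpha b_\alpha\qquad(m_\alpha\in\frm,\ b_\alpha\in B)
$$
with $f$ a monic polynomial over $O[1/t]$. Take for $\Sigma$ the $m_\alpha$ and the
coefficients of $f$. Then $c$ is a unit of $O[1/t]$, so it is a coefficient of $f$,
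and the elements $m_\alpha/c\in O\cap\frm$ are nonunits of $O$. Divided by $c$, the
relation holds in $B$, hence on all fine enough models. It shows that $b$ is
algebraic over $k(x_P)$ on the fibre of $V_P$ at $x_P$. Applying this to finitely
many generators of the $R$-algebra $\Gamma(V,\clO)$, we find that this fibre is
finite for some $P$, a contradiction.
\end{proo}

\section{Sections over a proper flat scheme}

The statement below is a known consequence of \cite{Ar1}. Our point is its proof.

\begin{theo}\label{sections}
Let $X$ be a proper flat $S$-scheme of finite presentation, and $Y\to X$ a separated,
finitely presented morphism of algebraic spaces. The functor $F$ which sends $T$ to
the set of sections of $Y_T\to X_T$ is a separated algebraic space, locally of finite
presentation over $S$.
\end{theo}

By localization and passage to the limit we may assume that $S=\Spec R$ is
noetherian. The diagonal of the sheaf $F$ is a finitely presented closed immersion,
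by (F2). In view of (F4), it suffices to find $R$-schemes of finite type which are
formally smooth over $F$ and through which all field-valued points of $F$ factor.

Choose $V\stackrel{j}{\to}Y'\stackrel{p}{\to}Y$ as in lemma~\ref{chow}. Embed $Y'$
in a projective space $\PP$ over $R$, and let $\partial=\overline{Y'}\setminus Y'$.
For $n$ large enough that $R^ip_*\clO(n)=0$ for all $i>0$, put
$$
W=H^0(\PP,\clO(n)),\qquad \clE=p_*\clO_{Y'}(n).
$$
Thus $W$ is a finite free $R$-module mapping to $H^0(Y,\clE)$. Below, $A$ is an
$R$-algebra, and we also regard $s\in F(A)$ as a morphism $X_A\to Y$.

\medskip\noindent\emph{From equations to sections.}
For $v=(v_1,\dots,v_r)\in W_A^r$, let $Z(v)\subset Y_A$ be the closed subspace
defined by the functions $\lambda(v_i)$, where $\lambda$ runs over the \'etale-local
sections of ${\cal H}om_Y(\clE,\clO_Y)$. Its formation commutes with base change
on $A$, and it has two properties.
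\begin{trivlist}
\itemn{a} If $s\in F(A)$ and the $v_i$ vanish in $H^0(X_A,s^*\clE)$, then
$s(X_A)\subset Z(v)$.
\itemn{b} The sections $j^*v_i$ vanish on the preimage of $Z(v)$ in $V_A$.
\end{trivlist}
The first is clear. For the second, the canonical map $p^*\clE\to\clO_{Y'}(n)$ gives
a map $\clE|_V\to j^*\clO(n)$ sending $v_i$ to $j^*v_i$, and locally on $V$ this map
is one of the $\lambda$.

\begin{lemm}\label{omega}
The tuples $v$ which have no common zero on $\partial$, and for which
$Z(v)\to X_A$ is an isomorphism, form a subscheme $\Omega$ of the affine space $W^r$.
\end{lemm}

\begin{proo}
The first condition defines an open subscheme $T$. Over $T$, the zero scheme of $v$
in $Y'_T$ is proper, and by (b) its image in $Y_T$ contains every point of $Z(v)$.
So $Z(v)$ is proper over $T$, hence over $X_T$. By (F3) and Nakayama's lemma, the
locus in $X_T$ over which $Z(v)\to X_T$ is a closed immersion is open and is detected
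on fibres. Since $X_T\to T$ is closed, being a closed immersion is an open condition
on $T$. We conclude by (F2).
\end{proo}

Inverting the isomorphism $Z(v)\to X_A$ gives a morphism $\rho:\Omega\to F$.

\medskip\noindent\emph{From sections to equations.}
For $s\in F(A)$, put
$$
C(s)=\Cone\big(W_A\to R\Gamma(X_A,Ls^*\clE)\big)[-1],\qquad K(s)=H^0(C(s)),
$$
computed with functorial resolutions so as to be functorial in $(A,s)$. There is a
natural map $e:K(s)\to W_A$. The elements of its image vanish in $H^0(X_A,s^*\clE)$,
so (a) applies to them.

Say that $s$ is \emph{good} (for $n$) if $H^i(C(s))=0$ for all $i>0$. By (F1), $C(s)$
is represented by a bounded above complex of finite free modules and commutes with
base change. The top cohomology of such a complex is finitely generated and commutes
with base change. With Nakayama's lemma this gives:
\begin{trivlist}
\itemn{c} Good sections form an open subfunctor of $F$. If $s$ is good, then $K(s)$
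is finitely generated and $K(s)\otimes_AA'=K(s_{A'})$ for every $A$-algebra $A'$.
\end{trivlist}

\begin{lemm}\label{serre}
Let $k$ be a field and $s\in F(k)$. For $n$ large, $s$ is good, and there exist $r$
and $c\in K(s)^r$ such that $v=e(c)$ lies in $\Omega(k)$ and $\rho(v)=s$.
\end{lemm}

\begin{proo}
The scheme $\Delta=X_k\times_YY'$ is closed in $Y'_k$ and proper over $k$, so it is
a closed subscheme of $\PP_k$. View $Y'$ as a closed subspace of $\PP\times Y$, and
let $\clL=L(\Id\times s)^*\clO_{Y'}$. This complex on $\PP\times X_k$ does not depend
on $n$. Since $\clE=Rp_*\clO(n)$ and $\PP\times Y\to Y$ is flat, base change gives
$$
R\Gamma(X_k,Ls^*\clE)=R\Gamma(\PP\times X_k,\clL(n)).
$$
The cohomology sheaves $\clL_q={\cal H}^{-q}(\clL)$, $q\ge0$, are coherent
$\clO_\Delta$-modules, and $\clL_0=\clO_\Delta$. By Serre's theorems, for $n$ large:
\begin{trivlist}
\itemn{i} $H^i(\Delta,\clL_q(n))=0$ for $i>0$ and $q\le\dim\Delta$;
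\itemn{ii} $W_k\to H^0(\Delta,\clO(n))$ is onto, and its kernel cuts out $\Delta$
in $\PP_k$.
\end{trivlist}
By (i), the only term with $i\ge q$ that can be nonzero in the spectral sequence
$$
H^i(\Delta,\clL_q(n))\Longrightarrow H^{i-q}(X_k,Ls^*\clE)
$$
is $H^0(\Delta,\clO(n))$. So the abutment vanishes in positive degrees, and equals
$H^0(\Delta,\clO(n))$ in degree $0$. Hence $s$ is good by (ii), and $e$ maps $K(s)$
onto the kernel in (ii).

Choose $c$ so that $v=e(c)$ spans this kernel. The zero scheme of $v$ is $\Delta$,
which misses $\partial$. By (a) we have $s(X_k)\subset Z(v)$. By (b), the preimage of
$Z(v)$ in $V_k$ is contained in $j^{-1}(\Delta)$, which is the preimage of $s(X_k)$.
As $V\to Y$ is faithfully flat, $Z(v)=s(X_k)$.
\end{proo}

\begin{proo}[Proof of theorem~\ref{sections}]
Choose $n$ and $r$, an affine open $\Spec B\subset\Omega$ over which the section
$s_B$ given by $\rho$ is good, and a surjection $B^m\to K(s_B)$. For
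$v\in(\Spec B)(A)$ we obtain by (c) a surjection $(A^m)^r\to K(\rho(v))^r$, which we
write $u\mapsto[u]_v$. Our chart is the closed subscheme
$$
U=\{(v,u)\ :\ e([u]_v)=v\}\subset\Spec B\times\mathbb{A}^{mr},
$$
mapped to $F$ by $(v,u)\mapsto\rho(v)$. By lemma~\ref{serre}, every field-valued
point of $F$ lifts to such a chart. It remains to see that $U\to F$ is formally smooth.

Let $A_0=A/J$ with $J^2=0$. Let $s\in F(A)$, and let $(v_0,u_0)\in U(A_0)$ satisfy
$\rho(v_0)=s_{A_0}$. By (c), $s$ is good and $[u_0]_{v_0}$ lifts to some
$c\in K(s)^r$. Then $v=e(c)$ lifts $v_0$.

By (a), $s(X_A)$ is a closed subspace of $Z(v)$, and the two agree modulo $J$. Since
$X_A$ is flat over $A$, the ideal $I$ of $s(X_A)$ in $Z(v)$ satisfies $I/JI=0$, so
$I=0$. Avoiding $\partial$ and lying in $\Spec B$ are open conditions. Therefore $v$
is an $A$-point of $\Spec B$, with $\rho(v)=s$.

Finally lift $u_0$ to any $u\in(A^m)^r$. Then $c-[u]_v$ lies in $JK(s)^r$, so after
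changing $u$ by an element of $(JA^m)^r$ we have $[u]_v=c$. The point
$(v,u)\in U(A)$ is the required lift.
\end{proo}

\section{Fixed points and quotients}

\subsection{Fixed points}

\begin{theo}[\cite{Ro1}, 4.2]\label{fixed}
Suppose that the $S$-group scheme $G$ is proper, flat and finitely presented, and
acts on an algebraic stack $\clM$ whose diagonal is locally of finite presentation.
Then $\clM^G$ exists, is algebraic, and is compatible with base change on $S$.
Moreover $\clM^G\to\clM$ is representable, separated and locally of finite
presentation.
\end{theo}

\begin{proo}
Consider the stack of pairs $(x,\sigma)$, where $x\in\clM(T)$ and $\sigma$ is a
family of isomorphisms $\sigma_g:g.x\to x$, natural in the point $g$ of $G_T$, with
$\sigma_g\circ g.\sigma_h=\sigma_{gh}$. Its arrows are those of $\clM$ that commute
with $\sigma$. A morphism from $\clN$ to this stack is, by definition, a
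$G$-morphism $\clN\to\clM$ for the trivial action on $\clN$, and likewise for
2-morphisms. So this stack is $\clM^G$, and it is visibly compatible with base change.

Fix $x\in\clM(T)$ and let $g$ be the universal point of $G_T$. A family $\sigma$ is
a section of $\Isom_{G_T}(g.x,x)$, which is separated and finitely presented over
$G_T$. By theorem~\ref{sections}, these sections form a separated algebraic space
$F$, locally of finite presentation over $T$. The cocycle relation asks that two
sections of $\Isom(gh.x,x)$ over $(G\times G)_F$ agree. By (F2) it defines a finitely
presented closed subspace of $F$, and this subspace is $\clM^G\times_\clM T$. Thus
$\clM^G\to\clM$ has the stated properties, and it follows that $\clM^G$ is algebraic.
\end{proo}

\subsection{Quotients}

The following lemma, and the idea of using finite flat quasi-sections, are due to
Artin (\cite{Ar2}, 6.1; see also \cite{LMB}, 10.1, \cite{SP}, Tag 06DC and
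\cite{To}). We shorten the argument by taking the smooth locus and exhibiting one
point in each of its fibres, which makes the theory of complete intersection
morphisms unnecessary.

\begin{lemm}\label{flat}
Let $U\to\clQ$ be a morphism from a scheme to a stack which is representable, flat,
surjective and locally of finite presentation. Then there is a representable smooth
surjection from a scheme to $\clQ$.
\end{lemm}

\begin{proo}
Call \emph{framed cover} of $T$ the spectrum $Z$ of a commutative algebra structure
on $\clO_T^d$, for some $d\ge1$. Through their structure constants, framed covers
are parametrized by a sum of finitely presented affine schemes. Let $H$ classify an
object $q\in\clQ(T)$, a framed cover $Z$ of $T$, and a lift of $q_Z$ to $U$. By
descent along $Z\to T$, this amounts to $Z$, a morphism $Z\to U$, and a descent datum
$Z\times_TZ\to U\times_\clQ U$. So $H$ is obtained by fibred products from finite
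Weil restrictions, and is an algebraic space by (F5).

For $q\in\clQ(T)$ and $Y=U\times_\clQ T$, the fibre $H\times_\clQ T$ is the space
$H_Y$ of framed covers with a $T$-morphism to $Y$. By (F5) it is algebraic and locally
of finite presentation over $T$. Smooth loci commute with flat base change, so that of
$H\times_\clQ U\to U$ descends to an open subspace of $H$ which is smooth over $\clQ$.
It suffices to show that this subspace surjects onto $\clQ$. For this we find a smooth
point of $H_Y\to T$ above any given $t\in T$.

An \'etale morphism $Y_1\to Y$ induces an \'etale morphism $H_{Y_1}\to H_Y$. So we may
assume that $T$ and $Y$ are affine, with $Y$ flat and finitely presented and
$Y_t\neq\emptyset$, and then that they are noetherian. The Cohen--Macaulay locus of
$Y_t$ is open and nonempty. Choose a closed point $y$ in it, and a system of parameters
$f_1,\dots,f_m$ of $\clO_{Y_t,y}$. This is a regular sequence. With any basis, the
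algebra $\clO_{Y_t,y}/(f_1,\dots,f_m)$ defines a $k(t)$-point of $H_Y$.

We test smoothness at this point on a surjection $A\to A_0$ of artinian local rings
with residue field $k(t)$. By Nakayama's lemma, a deformation over $A_0$ is a flat
quotient of $\clO_{Y_{A_0},y}$ with a basis. By flatness its ideal is generated by
lifts of the $f_i$. Lift these further to $\clO_{Y_A,y}$. The quotient is flat over
$A$ (\cite{EGA}, IV, 11.3.8), hence free, and the basis lifts.
\end{proo}

We note one consequence.
\begin{trivlist}
\itemn{$*$} If a sheaf $I$ over $T$ becomes a separated algebraic space over an fppf
cover $T'$ of $T$, then it is a separated algebraic space over $T$.
\end{trivlist}
Indeed, its diagonal is a closed immersion by descent. Apply the lemma to an \'etale
atlas of $I_{T'}$, mapped to $I$, and then use (F4).

Let $(\clM/G)^*$ denote the stack of $G$-torsors $E\to T$ equipped with a
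$G$-morphism $E\to\clM$. For $G$ as in the next theorem, torsors are algebraic spaces
by $(*)$.

\begin{theo}[\cite{Ro1}, 4.10]
Suppose that the $S$-group scheme $G$ is separated, flat and finitely presented, and
acts on an algebraic stack $\clM$. Then $\clM/G$ exists, is algebraic, and is
compatible with base change on $S$. There is an isomorphism $\clM/G\simeq(\clM/G)^*$,
under which $\pi:\clM\to\clM/G$ is the universal torsor.
\end{theo}

\begin{proo}
We start from the prestack $\clP$ used in \cite{Ro1}. It has the objects of $\clM$,
and its arrows $x\to y$ are the pairs $(g,\varphi)$ with $\varphi:g.x\to y$. Each
arrow factors uniquely as $(1,\varphi)\circ(g,\Id)$. So a morphism $\clP\to\clN$ is
the same as a $G$-morphism $\clM\to\clN$ for the trivial action on $\clN$, with
$\sigma_g^x$ the image of $(g,\Id)$, and likewise for 2-morphisms. The stack $\clQ$
associated with $\clP$ is therefore $\clM/G$. It is compatible with base change, and
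for $x,y\in\clM(T)$ we have, as sheaves over $T$,
\begin{equation}\label{isom}
\Isom_\clQ(\pi x,\pi y)=\Isom_{G_T}(g.x,y).
\end{equation}

For $q\in\clQ(T)$, let $E_q=T\times_\clQ\clM$, with objects $(y,\psi:q\to\pi y)$. The
rule $h.(y,\psi)=(h.y,(h,\Id)\circ\psi)$ defines an action for which $E_q\to\clM$ is
equivariant. If $q=\pi x$, then (\ref{isom}) identifies $E_q$ with $G_T$, mapped to
$\clM$ by the orbit map $g\mapsto g.x$. Every $q$ is locally of this form, so $E_q$ is
a torsor, and $q\mapsto E_q$ defines a morphism $\clQ\to(\clM/G)^*$.

This morphism is locally essentially surjective, because a $G$-morphism
$(f,\sigma):G_T\to\clM$ is isomorphic, through the $\sigma_g^1$, to the orbit map of
$f(1)$. An isomorphism between the orbit maps of $x$ and $y$ consists of a translation
$h\mapsto hg^{-1}$ and an equivariant family of arrows $h.x\to hg^{-1}.y$. Such a
family amounts to its member $g.x\to y$ at $h=g$. So by (\ref{isom}) the morphism is
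also fully faithful, hence an isomorphism. By construction $\pi$ is the universal
torsor.

In particular $\pi$ is representable, flat, surjective and finitely presented.
Lemma~\ref{flat}, applied to an atlas of $\clM$ followed by $\pi$, gives a smooth
atlas of $\clQ$. Finally, by (\ref{isom}) the $\Isom$ sheaves of $\clQ$ are fppf-locally
separated and quasi-compact algebraic spaces over the base. By $(*)$ they are so
globally, and $\clQ$ is algebraic.
\end{proo}

\end{document}
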